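\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pa}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Th}{\Theta}
\newcommand{\vt}{\vartheta}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}
\title[Couette flow for the Euler-MHD system]{Asymptotic stability of Couette flow for the Euler-MHD system under perturbations of size $\mu^{1/3}$}
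\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D MHD equations with resistivity $\mu\in(0,1]$ and no viscosity, near Couette flow in a uniform magnetic field $(\alpha,0)$. Zhao and Zi proved asymptotic stability for Gevrey-$\frac1s$ perturbations of size $\mu$, when $s>\frac12$ and $|\alpha|$ is large. We prove it for perturbations of size $\eps\le c_0\mu^{1/3}$, for every $\alpha\ne0$ and $\frac12\le s<1$. We also show that
\begin{enumerate}
\item the vorticity and the current density are amplified by at most $\mu^{-1/3}$, and this factor is attained, so $\frac13$ is the best exponent for which they remain small;
\item the amplification is transient: the final vorticity is $O(\eps)$, and its non-zero modes are $O(\eps e^{-c\mu^{-1/3}})$;
\item the non-zero modes undergo enhanced dissipation on the time scale $\mu^{-1/3}$, followed by inviscid damping.
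\end{enumerate}
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}
An inviscid conducting fluid on $\mathbb T\times\mathbb R$, $\mathbb T=\mathbb R/2\pi\mathbb Z$, with resistivity $\mu\in(0,1]$ is governed by the Euler-MHD system
\begin{equation}\label{MHD}
\begin{cases}
\pa_t\mathsf u+\mathsf u\cdot\nabla\mathsf u-\mathsf b\cdot\nabla\mathsf b+\nabla\mathsf p=0,\\
\pa_t\mathsf b+\mathsf u\cdot\nabla\mathsf b-\mathsf b\cdot\nabla\mathsf u=\mu\Delta\mathsf b,\\
\operatorname{div}\mathsf u=\operatorname{div}\mathsf b=0.
\end{cases}
\end{equation}
The Couette flow $(y,0)$ and the uniform field $(\alpha,0)$ form a steady state. We ask how large a perturbation may be, in terms of $\mu$, for this state to be asymptotically stable.

Write $\mathsf u=(y,0)+u$, $\mathsf b=(\alpha,0)+b$ and $\nabla^\perp=(-\pa_y,\pa_x)$. The vorticity $\om=\nabla^\perp\cdot u$ and the current density $j=\nabla^\perp\cdot b$ solve
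\begin{equation}\label{omj}
\begin{cases}
\pa_t\om+y\pa_x\om-\alpha\pa_xj=-u\cdot\nabla\om+b\cdot\nabla j,\\
\pa_tj+y\pa_xj-\alpha\pa_x\om-\mu\Delta j-2\pa_xb^1=-u\cdot\nabla j+b\cdot\nabla\om-2\sum_{n=1}^2\nabla^\perp u^n\cdot\nabla b^n .
\end{cases}
\end{equation}
Let $f_0$ be the $x$-average of $f$, and $f_{\ne}=f-f_0$. We abbreviate $u_0=u^1_0$ and $b_0=b^1_0$. Then $u=(u_0,0)+\nabla^\perp\psi$ and $b=(b_0,0)+\nabla^\perp\phi$, where $\psi=\Delta^{-1}\om_{\ne}$ and $\phi=\Delta^{-1}j_{\ne}$, and
\begin{equation}\label{mean}
\pa_tu_0=-\pa_y(u^1_{\ne}u^2-b^1_{\ne}b^2)_0,\qquad
\pa_tb_0-\mu\pa_y^2b_0=-\pa_y(b^1_{\ne}u^2-u^1_{\ne}b^2)_0 .
\end{equation}
We use the Gevrey norm $\|f\|_{\mathcal G^\lambda}=\|e^{\lambda(1+|k|+|\eta|)^s}\hat f(k,\eta)\|_{L^2}$.

Zhao and Zi \cite{ZZ} proved asymptotic stability for data of size $c_0\mu$, provided $s>\frac12$ and $|\alpha|$ is large. We replace $\mu$ by $\mu^{1/3}$, allow every non-zero field, and include $s=\frac12$.

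\begin{thm}\label{thm}
Let $\alpha\ne0$, $\frac12\le s<1$ and $\lambda_0>\lambda'>0$. There are $c_0,c>0$, depending only on $\alpha,s,\lambda_0,\lambda'$, with the following property. If $\mu\in(0,1]$ and the divergence-free initial data satisfy
\begin{equation}\label{initial}
\eps:=\|(u_{\rm in},b_{\rm in})\|_{\mathcal G^{\lambda_0}}\le c_0\mu^{\frac13},
\end{equation}
then the smooth solution is global. Set
\[
\mathfrak a(t)=\br te^{-c\mu^{1/3}t}+e^{-c\mu^{-1/3}},\qquad \Xi(t,y)=\int_0^tu_0(t',y)\,dt',
\]
and $\tilde f(t,x,y)=f(t,x+ty+\Xi(t,y),y)$. The following bounds hold uniformly in $\mu$.
\begin{itemize}
\item (Stability) For all $t\ge0$,
\begin{equation}\label{stab}
\|(u_0,b_0,\om_0,j_0)\|_{\mathcal G^{\lambda'}}\les\eps,\qquad
\|\tilde\om_{\ne}\|_{\mathcal G^{\lambda'}}+(1+\mu t^2)\|\tilde j_{\ne}\|_{\mathcal G^{\lambda'}}\les\eps\,\mathfrak a(t).
\end{equation}
\item (Scattering) There are $u_\infty(y)$ and $\om_\infty(x,y)$ with
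\begin{equation}\label{final}
\|(u_\infty,\om_\infty)\|_{\mathcal G^{\lambda'}}\les\eps,\qquad \|(\om_\infty)_{\ne}\|_{\mathcal G^{\lambda'}}\les\eps e^{-c\mu^{-1/3}},
\end{equation}
such that $\|\Xi-tu_\infty\|_{\mathcal G^{\lambda'}}\les\eps^2\mu^{-1/3}$ and, for $t\ge\mu^{-1/3}$,
\begin{equation}\label{scat}
\|\tilde\om(t)-\om_\infty\|_{\mathcal G^{\lambda'}}\les\frac{\eps\,\mathfrak a(t)}{\mu t},\qquad
\|u_0(t)-u_\infty\|_{\mathcal G^{\lambda'}}\les\frac{\eps^2\mathfrak a(t)^2}{t^2}.
\end{equation}
\item (Decay) For all $t\ge0$,
\begin{equation}\label{decay}
\|u^1_{\ne}\|_{L^2}+\br t\|u^2\|_{L^2}+(1+\mu t^2)\big(\|b^1_{\ne}\|_{L^2}+\br t\|b^2\|_{L^2}\big)\les\frac{\eps\,\mathfrak a(t)}{\br t}.
\end{equation}
\end{itemize}
\end{thm}

The growth permitted by \eqref{stab} occurs for the nonlinear system.

\begin{thm}\label{thm2}
Let $u_*$ be divergence-free, with $\|u_*\|_{\mathcal G^{\lambda_0}}=1$ and $\hat u_*$ supported in $\{|k|=1,\ |\eta|\le1\}$. If $c_0$ is small enough and $0<\eps\le c_0\mu^{1/3}$, the solution with data $(\eps u_*,0)$ satisfies
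\[
\|(\om,j)_{\ne}(t)\|_{L^2}\gtrsim\eps\br t\qquad\text{for }0\le t\le\mu^{-1/3}.
\]
\end{thm}

\begin{rem}
Since $\mathfrak a(t)\les\min\{\br t,\mu^{-1/3}\}$, Theorem \ref{thm} contains the estimates of \cite[Theorem 1.1]{ZZ} for $s<1$, and it needs no moment condition in $y$. The bound on the final state in \cite{ZZ} is $\|\om_\infty\|_{\mathcal G^{\lambda'}}\les\eps\mu^{-1/3}$. By \eqref{final}, this amplification does not survive as $t\to\infty$. The statement in \cite{ZZ} also allows $s=1$. Our theorem applies to analytic data in every class $s<1$, but we do not propagate a radius of analyticity.
\end{rem}

\begin{rem}
Take $\eps=c_0\mu^{1/3}$ in Theorem \ref{thm2}. These data are $o(\mu^\beta)$ for every $\beta<\frac13$, yet $(\om,j)$ reaches a size independent of $\mu$. So the exponent $\frac13$ is optimal for the uniform smallness of $(\om,j)$. We do not claim that larger perturbations fail to relax to a shear flow.
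\end{rem}

\subsection{Earlier results}
\subsubsection{Couette flow without a magnetic field}
Bedrossian and Masmoudi \cite{BM} proved nonlinear inviscid damping for the Euler equations on $\mathbb T\times\mathbb R$ for $s>\frac12$. Ionescu and Jia \cite{IJ} reached $s=\frac12$ for compactly supported vorticity in a channel, and Deng and Masmoudi \cite{DM} found instability in rougher Gevrey classes. With a viscosity $\nu>0$, Sobolev perturbations of size $\nu^{1/2}$ were treated in \cite{BVW}, and of size $\nu^{1/3}$ in \cite{MZ}.

\subsubsection{Couette flow in a uniform magnetic field}
The first threshold result is due to Liss \cite{Liss}, in three dimensions. In two dimensions with $\nu,\mu>0$, Sobolev thresholds were obtained in \cite{Dol,Kn1,WZ}, among other works. Knobel \cite{Kn3} reached the size $\min\{\nu,\mu\}^{1/3}$ up to a logarithm when $\nu^3\le\mu\le\nu^{1/3}$. Wu, Yu and Zhu \cite{WYZ} obtained this size without a logarithm when $|\alpha|\ge(\nu+\mu)/(3\sqrt{\nu\mu})$. These results give no information when $\nu=0$.

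For ideal MHD, Knobel \cite{Kn2} controlled Gevrey perturbations of size $\eps$ up to times of order $\eps^{-1}$ and proved linear growth of $(\om,j)$. Theorem \ref{thm2} is the resistive counterpart of that growth. The viscous non-resistive case is studied in \cite{DKZ}. For \eqref{MHD}, Knobel and Zillinger \cite{KZ} found echo chains with a Gevrey-2 loss in a linearized model. As far as we know, \cite{ZZ} is the only earlier global nonlinear stability result for \eqref{MHD} near this steady state.

\subsection{Main ideas}
We describe three ingredients informally.

\emph{Resistivity damps the vorticity.} The mode $(k,\eta)$ oscillates between $\om$ and $j$ with frequency $\alpha k$, while $j$ is damped at the rate $d=\mu(k^2+(\eta-kt)^2)$. As a result, $\om$ is damped at the rate $\min\{d,\alpha^2k^2/d\}$. We capture this with a cross term in the energy. One part of it removes the stretching term, as in \cite{ZZ,Dol,Kn1}. The other is a compensating term in the spirit of Shizuta and Kawashima \cite{SK}. The damping it produces lets us absorb a mean field $b_0$ of size $\mu^{1/3}$ for all times.

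\emph{Two energies at the level of $(u,b)$.} As in \cite{Kn2}, we estimate $(u,b)$, which are not amplified. Our top energy is allowed to grow polynomially. A second energy, with a smaller Gevrey radius, carries the decay. Such hierarchies are familiar from Landau damping \cite{BMM}. In this setting the echo weight of \cite{BM} can be replaced by an explicit weight that does not distinguish resonant from non-resonant modes. Its commutator estimates follow from a scaling identity.

\emph{A band-limited change of variables.} We follow the mean flow as in \cite{BM}, but only at frequencies $|\eta|\les\log^3t$. The coefficients of the transformed Laplacian are then smoother than the solution, at a logarithmic cost. This removes the derivative loss in the dissipation error, which is one source of the restriction $\eps\les\mu$ in \cite{ZZ}.

\subsection{Notation}
\begin{enumerate}
\item Implicit constants, and the exponents denoted by $C$, depend only on $\alpha,s,\lambda_0,\lambda'$.
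\item We write $\xi=(k,\eta)$, $\xi'=(l,\eta')$, $\xi''=\xi-\xi'$, $|\xi|=|k|+|\eta|$, $\br\xi=1+|\xi|$ and $\br t=1+|t|$. Integrals in $\xi$ include the sum over $k$. Multipliers are identified with their symbols, and a symbol without an argument is evaluated at $\xi$. The $L^2$ norm is $\|\cdot\|$.
\item Increasing $\lambda'$, we may assume $\lambda'>s\lambda_0$. We set
\[
\delta=\tfrac1{100}\min\{\lambda_0-\lambda',\lambda'-s\lambda_0\},\qquad L_n(\xi)=e^{(\lambda'+n\delta)\br\xi^s},\qquad\|f\|_{(n)}=\|L_nf\|.
\]
\item A positive symbol $\rho$ is \emph{temperate} if $\rho(\xi)\les\br{\xi''}^C\rho(\xi')$, uniformly in $t$ and $\mu$. It is \emph{$\eta$-temperate} if this holds whenever $k=l$. For temperate $\rho$, Young's inequality gives
\begin{equation}\label{young}
\iint\rho(\xi)\br{\xi''}^CL_n(\xi'')|\hat a(\xi'')||\hat f_1(\xi')||\hat f_2(\xi)|\,d\xi\,d\xi'\les\|a\|_{(n+1)}\|\rho^{\frac12}f_1\|\|\rho^{\frac12}f_2\|.
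\end{equation}
If $a=a_0$, it suffices that $\rho$ be $\eta$-temperate.
\item $\Pi(f_1,f_2)$ is the part of the product $f_1f_2$ in which the frequency of $f_1$ has the larger modulus. Thus $f_1f_2=\Pi(f_1,f_2)+\Pi(f_2,f_1)$.
\end{enumerate}

\section{The new coordinates and the linearized system}
Let $K\ge\max\{4,6/|\alpha|\}$ be a large constant, depending only on $\alpha,s,\delta$. It is fixed by Lemma \ref{lem-mult} and Proposition \ref{prop-L}. Set
\[
T=K\mu^{-\frac13},\qquad T_1=T+\mu^{-\frac23},\qquad\Th(t)=1+\frac tT,\qquad N(t)=(1+\log\Th)^3 .
\]

\subsection{The coordinate transform}
Let $P=P(t)$ be the Fourier projection onto $|\eta|\le N(t)$. Define $Y(t,v)$ by
\begin{equation}\label{defY}
\pa_tY=-\frac{2PR}{T+t},\qquad R(t,v):=Y(t,v)+u_0\big(t,v+Y(t,v)\big),\qquad Y(0)=0 .
\end{equation}
This is an ODE in $H^2(\mathbb R)$ with a locally Lipschitz right-hand side as long as $\|\pa_vY\|_{L^\infty}<\frac12$. Since $N$ increases, $PY=Y$. The new coordinates $(z,v)$ are given by
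\[
y=v+Y(t,v),\qquad z=x-tv .
\]
As functions of $(t,v)$, the quantities $h=\pa_yv-1$ and $w=\pa_tv$ are
\begin{equation}\label{hw}
h=\frac1{1+\pa_vY}-1,\qquad w=\frac{2(1+h)PR}{T+t}.
\end{equation}
Let $\pa_L=\pa_v-t\pa_z$ and $\Delta_L=\pa_z^2+\pa_L^2$. The operators $\pa_x$, $\pa_y$ and $\Delta$ become $\pa_z$, $(1+h)\pa_L$ and
\begin{equation}\label{Dt}
\Delta_t=\Delta_L+h_2\pa_L^2+\tfrac12(\pa_vh_2)\pa_L,\qquad h_2=2h+h^2 .
\end{equation}
In these variables $\nabla=(\pa_z,\pa_v)$. The operator $\pa_t+(y+u_0)\pa_x$ becomes $\pa_t+(R-tw)\pa_z+w\pa_v$, and each bracket $\nabla^\perp f_1\cdot\nabla f_2$ acquires the factor $1+h$.

Let $\Om,J,\Psi,\Phi,U,B,U_0,B_0$ denote $\om,j,\psi,\phi,u,b,u_0,b_0$ in the new variables, so that $R=Y+U_0$. Put $F=(\Om,J)$, $F^*=(J,\Om)$ and
\[
\bar V=(R-tw,\,w),\qquad V=(1+h)\nabla^\perp\Psi,\qquad H=(1+h)\nabla^\perp\Phi .
\]
Then \eqref{omj} reads
\begin{equation}\label{sys}
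\pa_tF=\mathcal LF+\mathrm{NL},\qquad\mathcal LF=\big(\alpha\pa_zJ,\ \alpha\pa_z\Om+\mu\Delta_LJ-2\pa_z\pa_L\Delta_L^{-1}J\big),
\end{equation}
where
\begin{equation}\label{NL}
\mathrm{NL}=-\bar V\cdot\nabla F+B_0\pa_zF^*-V\cdot\nabla F+H\cdot\nabla F^*+(0,\ \mathrm{DE}+\mathrm{SE}+Q_1+Q_2)
\end{equation}
and
\begin{align*}
\mathrm{DE}&=\mu(\Delta_t-\Delta_L)J,&
\mathrm{SE}&=-2h\pa_z\pa_L\Phi-2\pa_z\pa_L\Delta_L^{-1}(\Delta_L\Phi-J_{\ne}),\\
Q_1&=2J_0\pa_zU^1-2\Om_0\pa_zB^1,&
Q_2&=-2\textstyle\sum_n(1+h)\nabla^\perp U^n_{\ne}\cdot\nabla B^n_{\ne}.
\end{align*}
Let $\mathsf f_u,\mathsf f_b$ be the right-hand sides of \eqref{mean} in the new variables. Since $R=y-v+u_0$,
\begin{equation}\label{RB}
\pa_tR+w\pa_vR=-w+\mathsf f_u,\qquad\pa_tB_0+w\pa_vB_0=\mu\Delta_tB_0+\mathsf f_b .
\end{equation}

\subsection{The linearized system}
\subsubsection{The multipliers}
With $\sigma=\frac{1-s}2\le\frac14$ and $\delta_1=\delta/(3+\sigma^{-1})$, define
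\[
\ell(t)=\delta_1\Big(\frac1{\br t^{1+\sigma}}+\frac1{T\Th^{3/2}}+\frac{\one_{t\le T_1}}{T_1}\Big),\qquad
g(t)=\begin{cases}e^{t/T},&t\le T_1,\\ e^{T_1/T}\,t/T_1,&t\ge T_1.\end{cases}
\]
Then $\int_0^\infty\ell=\delta$. We will often use
\begin{equation}\label{time}
\Th\le g,\qquad\br t\le T+t=T\Th,\qquad\br t^{-\frac54}+T^{-1}\Th^{-\frac32}\les\ell,\qquad N^C\les\Th^{\frac12}.
\end{equation}
The echo weight $W$ depends on $\xi$ only through $r=\max\{1,|k|,|\eta|\}$:
\[
q=\frac{\one_{t\le2r}}{K+\inf_{n\ge1}|t-r/n|},\qquad W=\int_0^tq\,dt',\qquad m=1+\br tq,
\]
where $n$ runs over the positive integers. Next, let
\[
p=\big(\max\{1,k^2\}+(\eta-kt)^2\big)^{\frac12},\qquad d=\mu\big(k^2+(\eta-kt)^2\big).
\]
For $k\ne0$ put $\tau=t-\eta/k$ and
\begin{gather*}
\gamma=\frac{\tau}{1+\tau^2},\qquad\gamma_K=\frac\tau{K^2+\tau^2},\qquad\vt=\frac{\alpha^2k^2}{\alpha^2k^2+d^2},\qquad\chi=\frac{\vt}{\alpha k}\Big(\frac d8-\gamma_K\Big),\\
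\Gamma=\Lambda\Big(\frac1{1+\tau^2}+\frac T{T^2+\tau^2}\Big),\qquad M=\exp\Big(-\int_0^t\Gamma\,dt'\Big).
\end{gather*}
The constant $\Lambda$ is chosen after $K$. For $k=0$ put $\vt=\chi=\Gamma=0$ and $M=1$. The multiplier $M\approx1$ is the standard one of \cite{BGM,BVW}. Since $K|\alpha|\ge6$ and $|\gamma_K|\le\frac1{2K}$,
\begin{equation}\label{chi2}
\chi^2\le\Big(\frac1{32}+\frac1{72}\Big)\vt\le\frac\vt{16}.
\end{equation}
Finally, define
\begin{gather*}
G_1=e^{(\lambda'+6\delta-\int_0^t\ell)\br\xi^s-2W},\qquad G_2=e^{(\lambda_0-\int_0^t\ell)\br\xi^s-2W},\qquad
S=\begin{pmatrix}1&\mathrm i\chi\\-\mathrm i\chi&1\end{pmatrix},\\
A_1=\one_{k\ne0}\frac{gMG_1}p,\qquad A_2=\frac{MG_2}{\Th p},\qquad\tilde A=A_2+\Th^{-\frac12}A_1,\\
D_\Om=\ell\br\xi^s+q+\Gamma+\vt d,\qquad D_J=\ell\br\xi^s+q+\Gamma+d .
\end{gather*}
The eigenvalues of $S$ lie in $[\frac34,\frac54]$. We call $(\xi,\xi')$ \emph{admissible} for $A_1$ if $k=l\ne0$, and for $A_2$ if $|\xi''|\le|\xi'|$. Set $L^{(1)}=L_7$ and $L^{(2)}=L_0$. The next lemma is proved in Appendix \ref{app-mult}.

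\begin{lem}\label{lem-mult}
For $K$ large, the following hold.

\textup{(a)} The symbol $m$ is temperate, and $p,\Gamma,D_\Om,D_J$ are $\eta$-temperate on $\{k\ne0\}$. If $k=0$ and $|\eta|\le N(t)$, then $m\les1$. For all $\xi$,
\begin{equation}\label{xip}
\br\xi/p\les m\les\br\xi .
\end{equation}

\textup{(b)} $L_4\le G_1\le L_6$ and $G_2\ge L_{98}$. On pairs admissible for $A_i$, $G_i(\xi)\le L^{(i)}(\xi'')G_i(\xi')$.

\textup{(c)} On pairs admissible for $A_i$,
\begin{equation}\label{comA}
\br\xi\Big|\frac{A_i(\xi)}{A_i(\xi')}-1\Big|\les\br{\xi''}^CL^{(i)}(\xi'')\big(\br\xi^s+m+\one_{k\ne l}\br tm\big).
\end{equation}

\textup{(d)} For all $\xi,\xi'$,
\begin{align}
\br\xi|\chi(\xi)-\chi(\xi')|&\les\br{\xi''}^C\Big(m+\one_{k\ne l}\big(\br tm+T^{\frac34}\br\xi^{\frac12}\big)\Big),\label{comchi}\\
\br\xi|\chi|&\les m+T\br tD_\Om .\label{xichi}
\end{align}

\textup{(e)} For $k\ne0$,
\begin{equation}\label{geo}
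1+\frac{|k|}{\br\xi}\big(\br\xi^s+m\big)\les T(D_\Om D_J)^{\frac12},\qquad|k\chi|\les TD_\Om .
\end{equation}
\end{lem}

\subsubsection{The linear estimate}
\begin{prop}\label{prop-L}
If $K$ and then $\Lambda$ are large enough, there is $c_1>0$ such that every solution of $\pa_tF=\mathcal LF$ satisfies, for $i=1,2$ and at each frequency,
\[
\frac12\pa_t\big(SA_i\hat F\cdot\overline{A_i\hat F}\big)+c_1\Big(D_\Om|A_i\hat\Om|^2+D_J|A_i\hat J|^2+\frac{\one_{i=2}}{T+t}|A_i\hat F|^2\Big)\le0 .
\]
\end{prop}

\begin{proof}
The case $k=0$ is immediate, so let $k\ne0$.

\emph{Step 1: the cross term.} Let $X=(\hat\Om,\mathrm i\hat J)/p$. Since $\pa_tp=\gamma p$,
\[
\pa_tX_1=-\gamma X_1+\alpha kX_2,\qquad\pa_tX_2=-\alpha kX_1+(\gamma-d)X_2 .
\]
Hence $E:=p^{-2}S\hat F\cdot\overline{\hat F}=|X|^2+2\chi\re(X_1\bar X_2)$ satisfies
\begin{equation}\label{Eid}
\tfrac12\pa_tE=(\gamma+\alpha k\chi)(|X_2|^2-|X_1|^2)-d|X_2|^2+(\pa_t\chi-\chi d)\re(X_1\bar X_2),
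\end{equation}
where $\gamma+\alpha k\chi=(1-\vt)\gamma+\vt(\gamma-\gamma_K)+\vt d/8$. From $\pa_td=2\gamma d$, $\pa_t\vt=-4\gamma\vt(1-\vt)$ and $1-\vt+\vt d/|\alpha k|\les\min\{1,d\}$ we get
\begin{equation}\label{errs}
|\gamma-\gamma_K|+(1-\vt)|\gamma|+|\pa_t\chi|\les\br\tau^{-2}+d^{\frac12}\br\tau^{-1},\qquad|\gamma-\gamma_K|\les\br\tau^{-2}.
\end{equation}
By \eqref{chi2}, $|\chi|d|X_1||X_2|\le\frac d4|X_2|^2+\frac{\vt d}{16}|X_1|^2$. Adding $(1-\vt)\gamma E$ to \eqref{Eid} cancels the term $-(1-\vt)\gamma|X_1|^2$, and therefore
\[
\tfrac12\pa_tE+(1-\vt)\gamma E+\tfrac{\vt d}{16}|X_1|^2+\tfrac{5d}8|X_2|^2\les\br\tau^{-2}|X|^2+d^{\frac12}\br\tau^{-1}|X_2||X| .
\]
By Young's inequality and $E\le\frac54|X|^2$, there is a constant $C_K$, independent of $\Lambda$, such that
\begin{equation}\label{Eineq}
\tfrac12\pa_tE+\Big((1-\vt)\gamma+\frac{\vt d}{40}\Big)E+\frac{\vt d}{32}|X_1|^2+\frac d4|X_2|^2\le\frac{C_K}\Lambda\Gamma E .
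\end{equation}

\emph{Step 2: the rate.} We claim that, for $K$ large,
\begin{equation}\label{rate}
\frac{g'}g-(1-\vt)\gamma\le\frac{\vt d}{40}+q+\frac12\ell\br\xi^s+\frac{K+17}\Lambda\Gamma .
\end{equation}
If $\tau<0$ and $|\eta|\ge|k|$, then $r=|\eta|>t$ and $q\ge(K+|\tau|)^{-1}$. If $\tau<0$ and $|\eta|<|k|$, then $|\tau|\le1$. So we always have $-(1-\vt)\gamma\le q+K/(1+\tau^2)$. In Cases 1--4 below it thus suffices to bound $g'/g$, which equals $1/T$ for $t<T_1$ and $1/t$ for $t>T_1$.

\emph{Case 1: $t<T_1$, $|\tau|\le4T$.} Here $1/T\le17T/(T^2+\tau^2)$.

\emph{Case 2: $t<T_1$, $4T\le|\tau|\le2T_1$.} Then $|\tau|\le4\mu^{-2/3}$, so
\[
\vt d\ge\tfrac12\min\{d,\alpha^2k^2/d\}\ge\frac1{2T}\min\Big\{16K^3,\frac{\alpha^2K}{17}\Big\}\ge\frac{40}T .
\]

\emph{Case 3: $t<T_1$, $|\tau|\ge2T_1$.} Then $|\eta|\ge T_1$. Since $T_1\le2T^2/K$, we get $\ell\br\xi^s\ge\delta_1T_1^{-1/2}\ge2/T$.

In the last two cases $t\ge K$, so that $\ell\br\xi^s\ge\frac13\delta_1K^{1/4}\br\xi^{1/2}t^{-3/2}$.

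\emph{Case 4: $t>T_1$, $|\eta|\ge|k|t/2$.} Here $1/t\le2\br\xi^{1/2}t^{-3/2}$.

\emph{Case 5: $t>T_1$, $|\eta|\le|k|t/2$.} Now $\tau\ge t/2$ and $d\ge\mu t^2/4\ge K^3/(4t)$. The left-hand side of \eqref{rate} equals
\[
\frac{1-\tau\eta/k}{t(1+\tau^2)}+\vt\gamma\le6\br\xi^{\frac12}t^{-\frac32}+8K^{-3}\vt d .
\]
This proves \eqref{rate}.

To conclude, note that $\pa_t\log(MG_i)=-\ell\br\xi^s-2q-\Gamma$, $g'\ge0$ and $\Th'/\Th=(T+t)^{-1}$. Combine \eqref{Eineq} and \eqref{rate}, and take $\Lambda=2(C_K+K+17)$.
\end{proof}

\section{Scheme of the proof}
\subsection{The bootstrap}
Define
\[
\cE=\sum_{i=1}^2\langle SA_iF,A_iF\rangle,\qquad
\cD=\sum_{i=1}^2\Big(\|D_\Om^{\frac12}A_i\Om\|^2+\|D_J^{\frac12}A_iJ\|^2\Big)+\frac{\|A_2F\|^2}{T+t}.
\]
Then $\cE(0)\les\eps^2$. Since $\frac m{T+t}\le\frac1{T+t}+q$ and $\frac{m}{\Th(T+t)}\les\ell+q$,
\begin{equation}\label{mD}
(T+t)^{-1}\|m^{\frac12}\tilde AF\|^2\les\cD .
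\end{equation}

We use the classical local theory. Data in $H^4$ generate a unique solution, which continues as long as its $H^4$ norm stays bounded. Gevrey regularity of the data persists, with some positive radius, on compact subintervals of the lifespan. Both facts follow from the energy method for the Euler equations (see \cite{LO} for the second), because the nonlinearity is of transport type in the variables $u\pm b$ and the resistive term has a sign.

We first take data with compactly supported Fourier transform. The solution and the change of variables then belong to a Gevrey class of index $s'\in(s,1)$. So all norms below are finite and continuous in time. The estimates do not depend on the size of the support, and they pass to general data by truncation in frequency.

Let $\eps_1=C_0\eps$, with $C_0$ large, and let $\kappa=\eps_1T\le C_0Kc_0$. The bootstrap hypotheses on $[0,t_*]$ are as follows.

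\noindent\textbf{Main system:}
\begin{equation}\label{B1}
\cE(t)+\int_0^t\cD\,dt'\le\eps_1^2 .
\end{equation}
\noindent\textbf{Zero modes:}
\begin{equation}\label{B2}
\Th^3\|R\|_{(9)}^2+\|B_0\|_{(9)}^2+\mu\int_0^t\|\pa_vB_0\|_{(9)}^2\,dt'\le\eps_1^2 .
\end{equation}

\begin{prop}\label{prop-main}
Assume that \eqref{B1} and \eqref{B2} hold on $[0,t_*]$ and that $\kappa$ is small enough. Then their left-hand sides are bounded by $C_1(\eps^2+\kappa\eps_1^2)$, where $C_1$ is independent of $C_0$, $\mu$ and $t_*$.
\end{prop}

Sections \ref{sec-main}--\ref{sec-nonzero} treat \eqref{B1}, and Section \ref{sec-mean} treats \eqref{B2}. From now on we assume the hypotheses of the proposition.

\subsection{First consequences of the hypotheses}
\begin{lem}\label{lem-coor}
For each fixed $n\ge0$,
\begin{gather}
\|\br{\pa_v}^n(Y,h)\|_{(9)}+\|F_0\|_{(8)}\les\eps_1,\qquad\|\bar V\|_{(9)}+(T+t)\|w\|_{(9)}\les\eps_1\Th^{-\frac32},\label{lowc}\\
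\|\br{\pa_v}^{n-1}G_2(h,h_2)\|\les\eps_1\Th N^n,\qquad\|\one_{|\eta|\ge1}G_2(U_0,B_0)\|\les\Th(\cE^{\frac12}+\eps_1^2).\label{topc}
\end{gather}
Moreover, with $Z=\Th^{-1}\|m^{\frac12}G_2(R,B_0,(T+t)w)\|$,
\begin{equation}\label{Dstar}
\int_0^{t_*}\cD_*\,dt\les\eps_1^2,\qquad\text{where }\ \cD_*:=\cD+\frac{Z^2}{T+t}+\mu\|\pa_vB_0\|_{(9)}^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{defY} and \eqref{B2}, $\|\br{\pa_v}^nY\|_{(9)}\les\eps_1\int_0^\infty N^n\Th^{-3/2}(T+t)^{-1}dt\les\eps_1$. The rest of \eqref{lowc} follows from \eqref{hw}, the algebra property \eqref{alg}, and the identities $U_0=R-Y$ and $F_0=-(1+h)\pa_v(U_0,B_0)$.

For temperate $\rho$, Lemma \ref{lem-mult}(b) gives
\begin{equation}\label{tame}
\|\rho G_2\Pi(f_1,f_2)\|\les\|\rho G_2f_1\|\|f_2\|_{(1)}.
\end{equation}
Apply this to $h=-\pa_vY-h\pa_vY$ and absorb the small term. We find
\begin{equation}\label{hY}
\|\rho G_2(h,h_2)\|\les\|\rho G_2\pa_vY\| .
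\end{equation}
Next apply \eqref{tame}, with the weight $\rho/\br\eta$, to $\pa_v(U_0,B_0)=-(1+\pa_vY)F_0$. Since $m\les1$ on the support of $\hat Y$,
\begin{equation}\label{U0top}
\|\one_{|\eta|\ge1}\rho G_2(U_0,B_0)\|\les\Th\|\rho A_2F\|+\eps_1\|G_2Y\|,\qquad\rho\in\{1,m^{\frac12}\}.
\end{equation}
The frequencies $|\eta|\le1$ contribute $O(\eps_1)$. As $G_2$ decreases in time, $\mathsf y=\Th^{-1}\|G_2Y\|$ satisfies
\[
\frac12\frac d{dt}\mathsf y^2+\frac{\mathsf y^2}{T+t}\le\frac{2\mathsf y\|G_2U_0\|}{\Th(T+t)}\les\frac{\mathsf y}{T+t}\big(\|A_2F\|+\eps_1\mathsf y+\eps_1\Th^{-1}\big).
\]
Hence $\mathsf y^2+\int_0^t\mathsf y^2(T+t')^{-1}dt'\les\eps_1^2$. Together with \eqref{hY}, \eqref{U0top} and $PY=Y$, this proves \eqref{topc}. Finally,
\[
\|m^{\frac12}G_2(hPR)\|\les\eps_1\|m^{\frac12}G_2R\|+\eps_1\Th^{-\frac32}N\|G_2Y\|
\]
by \eqref{tame} and \eqref{hY}. Thus $Z\les\|m^{1/2}A_2F\|+\mathsf y+\eps_1\Th^{-1}$, and \eqref{Dstar} follows from \eqref{mD}.
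\end{proof}

\subsection{Proof of the theorems}
\begin{proof}[Proof of Theorem \ref{thm}]
Choose $C_0$ so that \eqref{B1} and \eqref{B2} are strict at $t=0$ and $C_0^2\ge4C_1$. Then choose $c_0$ so small that $C_1\kappa\le\frac14$. Proposition \ref{prop-main} improves both hypotheses by a factor $\frac12$. They keep $\pa_vY$ small and the $H^4$ norm of $(u,b)$ locally bounded. So the solution is global and the hypotheses hold for all $t$.

Let $\mathfrak b(t)=\br t/g(t)$. For $t\ge T_1$ we have $\mathfrak b\les T_1e^{-T_1/T}$. Hence $\mathfrak b\les\mathfrak a$ for all $t$, with $c=1/(2K)$. By \eqref{Ndecay} below, $\|F_{\ne}\|_{(3)}\les\eps\mathfrak b$.

\emph{The current density.} By \eqref{lowc} and \eqref{Ndecay}, $\|\pa_tJ_{\ne}-\mu\Delta_tJ_{\ne}\|_{(2)}\les\eps\mathfrak b$. Using \eqref{lap} with $\cA=L_2$ and $\rho=p^{-1}$,
\[
\frac d{dt}\|J_{\ne}\|_{(2)}^2+\mu\|pJ_{\ne}\|_{(2)}^2\les\eps\mathfrak b\|J_{\ne}\|_{(2)} .
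\]
We have $p\ge t/2$ for $|\eta|\le t/2$, and $t^2\|\one_{|\eta|\ge t/2}J_{\ne}\|_{(2)}\les\|J_{\ne}\|_{(3)}$. Therefore
\[
\frac d{dt}\|J_{\ne}\|_{(2)}+\frac{\mu t^2}8\|J_{\ne}\|_{(2)}\les\eps\mathfrak b .
\]
For $t\ge T$, the logarithmic derivative of $\mathfrak b/t^2$ has modulus at most $4/T\le\mu t^2/16$. So a large multiple of $\eps\mathfrak b/(\mu t^2)$ is a supersolution there. Since $\mu T^2\les1$, it follows that $(1+\mu t^2)\|J_{\ne}\|_{(2)}\les\eps\mathfrak b$ for all $t$. By \eqref{ell},
\[
\|p^2\Psi\|_{(2)}+(1+\mu t^2)\|p^2\Phi\|_{(2)}\les\eps\mathfrak b .
\]
As $p\gtrsim\br t/\br\xi$ for $k\ne0$, this proves \eqref{decay}.

\emph{Return to the variable $y$.} We have $\tilde\om(t,x,y)=\Om(t,x+\zeta,v(t,y))$, where $\zeta=\Xi+t(y-v)$. Here $\zeta(0)=0$ and $\pa_t\zeta=(R-tw)(t,v(t,y))$. By \eqref{lowc} and Lemma \ref{lem-comp}, $\|\zeta\|_{(8)}\les\kappa$. Applying that lemma again,
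\[
\|\tilde\om_{\ne}\|_{(1)}+\br t^2\|(\tilde\psi,\tilde\phi)\|_{(1)}+(1+\mu t^2)\|\tilde j_{\ne}\|_{(1)}\les\eps\mathfrak b,\qquad\|(u_0,b_0,\om_0,j_0)\|_{(1)}\les\eps .
\]
This gives \eqref{stab}. The profile $\tilde\om$ solves
\[
\pa_t\tilde\om=(\alpha+b_0)\pa_x\tilde j-\nabla^\perp\tilde\psi\cdot\nabla\tilde\om+\nabla^\perp\tilde\phi\cdot\nabla\tilde j,
\]
so $\|\pa_t\tilde\om\|_{(0)}\les\eps\mathfrak a/(\mu t^2)$. By \eqref{Ndecay},
\[
\|\pa_tu_0\|_{(0)}\les\|\mathsf f_u\|_{(2)}\les\eps^2\br t^{-1}g^{-2}\les\eps^2\mathfrak a^2\br t^{-3}.
\]
For $t'\ge t\ge\mu^{-1/3}$ we have $\mathfrak a(t')\les\mathfrak a(t)$. Integration over $[t,\infty)$ gives the limits and \eqref{scat}, and \eqref{final} follows from \eqref{stab}. Lastly, $\|\Xi-tu_\infty\|_{(0)}\le\int_0^\infty t'\|\pa_tu_0\|_{(0)}dt'\les\eps^2T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\Sigma=\{|k|=1,\ |\eta|\le1\}$ and $t\le T$. On $\Sigma$ we have $p\approx\br t$ and $\int_0^Td\,dt\les1$. For the linear system, \eqref{Eid} and \eqref{errs} give $|\pa_tE|\les(d+\br\tau^{-2})E$. So the linear propagator of $\hat F/p$ and its inverse are uniformly bounded on $\Sigma$, between any two times in $[0,T]$. By \eqref{lowc}, \eqref{Ndecay} and $\mu T^2\les1$, we have $\|\mathrm{NL}_{\ne}\|\les\eps^2\br t$. Duhamel's formula yields $\|\one_\Sigma p^{-1}F(t)\|\ge c_2\eps-C\eps^2T$ with $c_2>0$. This is at least $c_2\eps/2$ when $c_0$ is small.
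\end{proof}

\section{Elliptic estimates}
Let $\rho$ be $\eta$-temperate on $\{k\ne0\}$, let $f=f_{\ne}$, and let $a$ depend only on $v$. By Lemma \ref{lem-mult}(a) and (b),
\begin{equation}\label{prod0}
\|\rho A_1(af)\|\les\|a\|_{(8)}\|\rho A_1f\|,\qquad\|\rho A_2\Pi(f,a)\|\les\|a\|_{(8)}\|\rho A_2f\| .
\end{equation}
Both bounds also hold with $\pa_va$ in place of $a$ on the left. The first also holds with $L_2$ in place of $A_1$.

\begin{lem}\label{lem-ell}
Let $\cA\in\{A_1,\tilde A,L_2\}$, and let $\rho$ and $f$ be as above. Then
\begin{gather}
\|\rho\cA(hf)\|+\|\rho\cA(f\pa_vh)\|\les\eps_1\|\rho\cA f\|,\qquad\|\rho\cA(\Delta_t-\Delta_L)f\|\les\eps_1\|\rho p^2\cA f\|,\label{lap}\\
\|\rho p^2\cA\Psi\|\les\|\rho\cA\Om_{\ne}\|,\qquad\|\rho p^2\cA\Phi\|\les\|\rho\cA J_{\ne}\|,\qquad\|\rho\cA\,\mathrm{SE}\|\les\eps_1\|\rho\cA J_{\ne}\|,\label{ell}\\
\Big\|\frac{\rho p^2}{\br\xi}\cA(V,H)\Big\|+\Big\|\frac{\rho p^2}{|k|}\cA(V^2,H^2)\Big\|+\|\rho p\cA(U,B)_{\ne}\|\les\|\rho\cA F_{\ne}\| .\label{vel}
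\end{gather}
\end{lem}

\begin{proof}
Let $a\in\{h,\pa_vh\}$. In view of \eqref{prod0}, the first inequality only requires a bound on $\rho A_2\Pi(a,f)$. There $a$ has frequency $\xi''$, with $k=l$ and $|\xi'|\le|\xi''|$. So
\[
(\rho A_2)(\xi)\les\br{\xi''}^C\Th^{-1}G_2(\xi'')\,(L_0\rho p^{-1})(\xi').
\]
We have $\|L_0\rho p^{-1}\hat f\|_{L^1}\les g^{-1}\|\rho A_1f\|$. By \eqref{topc} and \eqref{time},
\[
\|\rho A_2\Pi(a,f)\|\les\eps_1N^Cg^{-1}\|\rho A_1f\|\les\eps_1\Th^{-\frac12}\|\rho A_1f\|\le\eps_1\|\rho\tilde Af\| .
\]
This proves the first part of \eqref{lap}, and the second follows from \eqref{Dt}.

Now write $\Delta_L\Psi=\Om_{\ne}-(\Delta_t-\Delta_L)\Psi$, and similarly for $\Phi$, and absorb the last term. Only finitely many weights $\rho$ are used in this paper, so one smallness condition on $\eps_1$ suffices. This gives the bounds on $\Psi$ and $\Phi$. The other bounds follow from \eqref{lap}, the definitions of $\mathrm{SE},V,H$, and the formulas $U_{\ne}=(-(1+h)\pa_L\Psi,\pa_z\Psi)$ and $B_{\ne}=(-(1+h)\pa_L\Phi,\pa_z\Phi)$.
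\end{proof}

\begin{lem}
Let
\[
\cN_n=\br t^{-1}\|F_{\ne}\|_{(n)}+\|p^{-1}F_{\ne}\|_{(n)}+\|(U,B)_{\ne}\|_{(n)}+\br t\|(\Psi,\Phi,V,H)\|_{(n)}.
\]
Then
\begin{equation}\label{Ndecay}
\cN_3\les\eps_1g^{-1},\qquad\cN_{10}\les\eps_1g^{-\frac56}.
\end{equation}
\end{lem}

\begin{proof}
For $k\ne0$ we have $\br t/\br\xi\les p\les\br t\br\xi$. Lemma \ref{lem-ell} with $\rho=1$ and Lemma \ref{lem-mult}(b) give $\cN_3\les\eps_1/g$ (take $\cA=A_1$) and $\cN_{97}\les\eps_1\Th\le\eps_1g$ (take $\cA=\tilde A$). Now interpolate, using $\frac7{94}<\frac1{12}$.
\end{proof}

\section{The main energy inequality}\label{sec-main}
Write $\cI_i[f]=\re\langle SA_if,A_iF\rangle$. By \eqref{sys} and Proposition \ref{prop-L},
\begin{equation}\label{energy}
\frac12\frac d{dt}\cE+c_1\cD\le\cI_1[\mathrm{NL}]+\cI_2[\mathrm{NL}] .
\end{equation}
We will show that
\begin{equation}\label{goal}
|\cI_1[\mathrm{NL}]|+|\cI_2[\mathrm{NL}]|\les\kappa\cD_*+\eps_1^3\br t^{-1}\Th^{-\frac23}.
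\end{equation}
Since $\int_0^\infty\br t^{-1}\Th^{-2/3}dt\les T$, it then follows from \eqref{Dstar} and \eqref{energy} that
\begin{equation}\label{B1imp}
\cE(t)+\int_0^t\cD\,dt'\les\eps^2+\kappa\eps_1^2 .
\end{equation}
We have $D_\Om\le D_J$, and $\chi^2D_J\le D_\Om$ by \eqref{chi2}. Hence
\begin{equation}\label{dual}
|\cI_i[(f_1,f_2)]|\les\big(\|D_\Om^{-\frac12}A_if_1\|+\|D_J^{-\frac12}A_if_2\|\big)\cD^{\frac12}.
\end{equation}

\subsection{Dissipation and stretch errors}
For $k\ne0$, \eqref{geo} gives $D_J^{-1/2}\les TD_\Om^{1/2}$. So
\begin{equation}\label{DJF}
\|D_J^{-\frac12}(A_1+A_2)F_{\ne}\|\les T\cD^{\frac12}.
\end{equation}
With \eqref{ell} and \eqref{dual}, this yields $|\cI_i[(0,\mathrm{SE})]|\les\kappa\cD$. Since $D_J\ge\mu p^2$ for $k\neq0$, \eqref{lap} gives
\[
\|D_J^{-\frac12}A_i\mathrm{DE}_{\ne}\|\les\eps_1\mu^{\frac12}\|p(A_1+A_2)J_{\ne}\|\les\eps_1\cD^{\frac12}.
\]
The zero mode $\mathrm{DE}_0$ enters only $\cI_2$, and there $S$ is the identity. By \eqref{tame} with $\rho=\br\eta^{-2}$ and \eqref{topc} with $n=0$,
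\[
\|p^{-1}A_2\mathrm{DE}_0\|\les\mu\eps_1\big(\|pA_2J_0\|+\|J_0\|_{(2)}\big).
\]
Separating $|\eta|\le1$ from $|\eta|\ge1$, we see that $\mu\|pA_2J_0\|^2+\mu\|J_0\|^2_{(2)}\les\cD_*$. Altogether $|\cI_i[(0,\mathrm{DE})]|\les\eps_1\cD_*$.

\subsection{Splitting of the advection terms}
Let $a$ be a real vector field, depending only on $v$ if $i=1$. Let $F^\sharp\in\{F,F^*\}$, $f=A_iF$ and $f^\sharp=A_iF^\sharp$. Then
\begin{equation}\label{split}
A_i(a\cdot\nabla F^\sharp)=\big(a\cdot\nabla f^\sharp+\mathcal Cf^\sharp\big)+\one_{i=2}\,A_2\Pi(a,\nabla F^\sharp).
\end{equation}
We call the bracket the \emph{transport part} and the last term the \emph{reaction part}. Up to a normalizing constant, the Fourier kernel of $\mathcal C$ is $\mathrm i\hat a(\xi'')\cdot\xi'\,\big(A_i(\xi)/A_i(\xi')-1\big)$ on admissible pairs. For $i=2$ it is $-\mathrm i\hat a(\xi'')\cdot\xi'$ on the other pairs, where $\br\xi\les\br{\xi''}$. So \eqref{comA} gives, in both cases,
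\begin{equation}\label{kerC}
|\mathcal C(\xi,\xi')|\les\frac{|\hat a(\xi'')\cdot\xi'|}{\br\xi}\br{\xi''}^CL^{(i)}(\xi'')\big(\br\xi^s+m+\one_{k\ne l}\br tm\big).
\end{equation}
Adding to $Sa\cdot\nabla$ its adjoint, we see that the form $\re\langle Sa\cdot\nabla f,f\rangle$ has a kernel bounded by a multiple of
\begin{equation}\label{ker1}
|\hat a(\xi'')\cdot\xi''|+|\hat a(\xi'')\cdot\xi'||\chi(\xi)-\chi(\xi')| .
\end{equation}
In $\re\langle Sa\cdot\nabla f^*,f\rangle$ we symmetrize only the identity part of $S$. Its kernel is then bounded by a multiple of
\begin{equation}\label{ker2}
|\hat a(\xi'')\cdot\xi''|+|\hat a(\xi'')\cdot\xi'||\chi(\xi)| .
\end{equation}

\section{Interactions with the zero modes}\label{sec-zero}
In this section $i\in\{1,2\}$, and all interactions preserve $k$.

\subsection{Transport by $\bar V$}
By \eqref{kerC}, \eqref{ker1}, \eqref{comchi} and \eqref{young}, the transport part of $\bar V\cdot\nabla F$ contributes at most a multiple of
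\[
\|\bar V\|_{(8)}\|(\br\xi^s+m)^{\frac12}A_iF\|^2\les\kappa\cD .
\]
Here we used \eqref{lowc} and $\Th^{-3/2}(\br\xi^s+m)\les T(\ell\br\xi^s+q)$.

\subsection{Transport by $B_0$}
This is where the damping of the vorticity is essential. The field $a=(B_0,0)$ is divergence-free, and $\hat a\cdot\xi'=k\hat B_0$. The identity part of $S$ therefore leaves only $\langle\mathcal Cf^*,f\rangle$, which pairs $\Om$ with $J$. By \eqref{kerC}, the first inequality in \eqref{geo} and Lemma \ref{lem-mult}(a),
\[
|\langle\mathcal Cf^*,f\rangle|\les T\|B_0\|_{(8)}\|D_\Om^{\frac12}A_i\Om\|\|D_J^{\frac12}A_iJ\|\les\kappa\cD .
\]
Since $m\les\br\xi$, the terms containing $\chi$ have kernels bounded by $\br{\xi''}^CL_7(\xi'')|\hat B_0(\xi'')||k\chi(\xi)|$. By the second inequality in \eqref{geo}, they also contribute $O(\kappa\cD)$.

\subsection{Terms with coefficient $F_0$}
Consider $V\cdot\nabla F_0=V^2\pa_vF_0$, $H\cdot\nabla F_0^*=H^2\pa_vF_0^*$ and $Q_1$. For $i=1$ we take the whole products. For $i=2$ we take the parts in which $F_0$ has the lower frequency. In both cases \eqref{prod0} applies. Since $|k|/p^2\les\Gamma$, \eqref{vel} gives, for these parts,
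\[
\|\Gamma^{-\frac12}A_i(V^2\pa_vF_0)\|\les\eps_1\|\Gamma^{-\frac12}A_iV^2\|\les\eps_1\|\Gamma^{\frac12}(A_1+A_2)F\|\les\eps_1\cD^{\frac12},
\]
and the same holds for $H^2$. Since $|k|\le p$, \eqref{vel} and \eqref{DJF} give $\|D_J^{-1/2}A_iQ_1\|\les\kappa\cD^{1/2}$. By \eqref{dual}, all these terms contribute $O(\kappa\cD)$.

\section{The remaining nonlinear terms}\label{sec-nonzero}
\subsection{Transport by $V$ and $H$}
Let $i=2$ and $a\in\{V,H\}$. By \eqref{Ndecay}, $\|a\|_{(1)}\les\eps_1/(\br t\Th)$. In \eqref{ker2} we use
\[
|\chi(\xi)|\le|\chi(\xi)-\chi(\xi')|+|\chi(\xi)\chi(\xi')|^{\frac12}.
\]
By \eqref{kerC}--\eqref{ker2}, \eqref{comchi} and Young's inequality, the transport parts of $V\cdot\nabla F$ and $H\cdot\nabla F^*$ contribute at most a multiple of
\[
\frac{\eps_1}{\br t\Th}\Big\|\big(T^{\frac34}\br\xi^s+\br tm+\br\xi|\chi|\big)^{\frac12}A_2F\Big\|^2 .
\]
By \eqref{time}, $T^{3/4}/(\br t\Th)\le T\br t^{-5/4}\les T\ell$. Together with \eqref{xichi}, this gives
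\[
\frac{T^{\frac34}\br\xi^s+\br tm+\br\xi|\chi|}{\br t\Th}\les T\Big(D_\Om+\frac m{T+t}\Big).
\]
By \eqref{mD}, the contribution is $O(\kappa\cD)$.

\subsection{Reaction}
The terms left in $\cI_2$ are high--low products. Let $\xi''$ be the high frequency and $\xi'$ the low one. Lemma \ref{lem-mult}(a) and (b) give
\begin{equation}\label{hl}
A_2(\xi)\les L_0(\xi')\frac{p(\xi'')}{p(\xi)}A_2(\xi''),\qquad\frac{\br{\xi''}}{p(\xi)}+\frac{\br{\xi''}}{p(\xi'')}\les\br{\xi'}^Cm(\xi).
\end{equation}
If $l\ne0$, the triangle inequality gives $p(\xi')\le p(\xi)+p(\xi'')$. In each case below we apply \eqref{young} with $\xi'$ and $\xi''$ exchanged.

\emph{The terms $\Pi(V,\nabla F_{\ne})$ and $\Pi(H,\nabla F_{\ne}^*)$.} Regard $p^2\br\xi^{-1}A_2(V,H)$ as the high factor and $p^{-1}F_{\ne}$ as the low factor. The symbol that remains is bounded by
\[
\br{\xi'}L_0(\xi')\frac{\br{\xi''}\,p(\xi')}{p(\xi)p(\xi'')}\les\br{\xi'}^CL_0(\xi')m(\xi).
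\]
By \eqref{vel} and \eqref{Ndecay}, the contribution is $O(\eps_1g^{-1}\|m^{1/2}\tilde AF\|^2)$.

\emph{The terms $\Pi(\bar V,\nabla F_{\ne})$ and $\Pi(B_0,\pa_zF^*)$.} The high factor is $\Th^{-1}G_2(\bar V,B_0)$, and the low factor is $p^{-1}F_{\ne}$. Here $p(\xi'')\le\br{\xi''}$. So the remaining symbol is bounded by
\[
\br{\xi'}L_0(\xi')\frac{p(\xi')}{p(\xi)}\les\br{\xi'}^CL_0(\xi')m(\xi),
\]
and the contribution is $O(\eps_1g^{-1}Z\|m^{1/2}A_2F\|)$.

\emph{The term $\Pi(\bar V,\nabla F_0)=\Pi(w,\pa_vF_0)$.} By \eqref{tame}, it contributes $O(\eps_1(T+t)^{-1}Z\|A_2F\|)$.

\emph{The term $Q_2$, and the part of $Q_1$ in which $F_0$ has the higher frequency.} These are sums of terms $\Pi(f_1,f_2)$. In $Q_2$, each factor is a component of $(1+h)\nabla^\perp U^n_{\ne}$ or of $\nabla B^n_{\ne}$. In $Q_1$, $f_1$ is a component of $F_0$, and $f_2$ is $\pa_zU^1$ or $\pa_zB^1$. By \eqref{lap}, \eqref{vel} and \eqref{Ndecay}, in all cases
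\[
\|m^{\frac12}p\br\xi^{-1}A_2f_1\|\les\|m^{\frac12}\tilde AF\|,\qquad\|f_2\|_{(1)}\les\eps_1g^{-1}.
\]
The remaining symbol is $L_0(\xi')\br{\xi''}/p(\xi)$. By \eqref{hl}, the contribution is $O(\eps_1g^{-1}\|m^{1/2}\tilde AF\|^2)$.

Since $\eps_1g^{-1}\le\kappa/(T+t)$, \eqref{mD} shows that each of these contributions is $O(\kappa\cD_*)$.

\subsection{Products of non-zero modes in the low norm}
Only $V\cdot\nabla F_{\ne}$, $H\cdot\nabla F^*_{\ne}$ and $Q_2$ are left in $\cI_1$. Here we can afford to lose derivatives. We have $\|A_1f\|\les g\br t^{-1}\|f\|_{(7)}$. So \eqref{alg} and \eqref{Ndecay} give
\[
\|A_1(V\cdot\nabla F_{\ne})\|+\|A_1(H\cdot\nabla F^*_{\ne})\|+\|A_1Q_2\|\les g\br t^{-1}\cN_{10}^2\les\eps_1^2\br t^{-1}\Th^{-\frac23}.
\]
As $\|A_1F\|\les\eps_1$, this produces the last term in \eqref{goal}. Every term of \eqref{NL} has now been estimated, so \eqref{goal} and \eqref{B1imp} hold.

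\section{Control of the zero modes}\label{sec-mean}
Each product in \eqref{mean} contains $U^2=\pa_z\Psi$ or $B^2=\pa_z\Phi$. Hence
\begin{equation}\label{force}
\|(\mathsf f_u,\mathsf f_b)\|_{(9)}\les\br t^{-1}\cN_{10}^2\les\eps_1^2\br t^{-1}\Th^{-\frac53}.
\end{equation}

\subsection{Estimate of $R$}
Since $(1-P)R=(1-P)U_0$, \eqref{hw} and \eqref{RB} give
\[
\pa_tR+\frac{2R}{T+t}=\frac{2(1-P)U_0-2hPR}{T+t}-w\pa_vR+\mathsf f_u .
\]
We have $N^s\ge(1+\log\Th)^{3/2}$, so $e^{-\delta N^s}\les\Th^{-4}$. By \eqref{topc},
\[
\|\br{\pa_v}(1-P)U_0\|_{(9)}\les e^{-\delta N^s}\|\one_{|\eta|\ge1}G_2U_0\|\les\Th^{-3}(\cE^{\frac12}+\eps_1^2).
\]
In particular $\|\pa_vR\|_{(9)}\les N\|R\|_{(9)}+\eps_1\les\eps_1$. Using \eqref{lowc} and \eqref{force},
\[
\frac d{dt}\big(\Th^2\|R\|_{(9)}\big)\les\frac{\Th^{-1}\cE^{\frac12}+\eps_1^2\Th^{\frac12}}{T+t}+\frac{\eps_1^2\Th^{\frac13}}{\br t}.
\]
We integrate and use \eqref{B1imp}. This gives $\Th^{3/2}\|R\|_{(9)}\les\eps+\kappa^{1/2}\eps_1$.

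\subsection{Estimate of $B_0$}
As in \cite{ZZ}, we perform the $L^2$ estimate in the variable $y$, where \eqref{mean} has constant coefficients. Since $1+h\approx1$, it gives
\begin{equation}\label{B0L2}
\|B_0\|^2+\mu\int_0^t\|\pa_vB_0\|^2dt'\les\Big(\eps+\int_0^t\|\mathsf f_b\|\,dt'\Big)^2\les\eps^2+\kappa^2\eps_1^2 .
\end{equation}
For the high frequencies $B_>=\one_{|\eta|\ge1}B_0$ we use \eqref{RB} in the form
\[
\pa_tB_0-\mu\pa_v^2B_0=\mu\pa_v(h_2\pa_vB_0)-\tfrac\mu2\pa_vh_2\,\pa_vB_0-w\pa_vB_0+\mathsf f_b .
\]
Since $\|B_>\|_{(9)}\le\|\pa_vB_0\|_{(9)}$, we obtain
\[
\frac12\frac d{dt}\|B_>\|_{(9)}^2+\mu\|\pa_vB_>\|_{(9)}^2\les\eps_1\mu\|\pa_vB_0\|_{(9)}^2+\eps_1\big(\|w\|_{(9)}\|\pa_vB_0\|_{(9)}+\|\mathsf f_b\|_{(9)}\big).
\]
By \eqref{topc}, $\|\pa_vB_0\|_{(9)}\les\eps_1\Th$. Hence $\|w\|_{(9)}\|\pa_vB_0\|_{(9)}\les\eps_1^2\Th^{-1/2}(T+t)^{-1}$. By \eqref{B2} and \eqref{force}, the time integral of the right-hand side is $O(\kappa\eps_1^2)$. Together with \eqref{B0L2} and the estimate of $R$, this bounds the left-hand side of \eqref{B2} by a multiple of $\eps^2+\kappa\eps_1^2$. Proposition \ref{prop-main} is proved.\qed

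\appendix
\section{Estimates for the multipliers}\label{app-mult}
\begin{lem}\label{lem-W}
There is an absolute constant $C$ such that, for $t\ge0$ and $r,r'\ge1$,
\[
0\le W\le C\Big(\frac rK\Big)^{\frac12},\qquad|r\pa_rW+tq|\le C\Big(\frac rK\Big)^{\frac12},\qquad|W(t,r)-W(t,r')|\le C\Big(\frac{|r-r'|}K\Big)^{\frac12}.
\]
\end{lem}

\begin{proof}
Let $\mathfrak d(x)=\inf_{n\ge1}|x-1/n|$. For $\beta\le1$, the set $\{x\in[0,2]:\mathfrak d(x)\le\beta\}$ is covered by $[0,2\beta^{1/2}]$ and at most $\beta^{-1/2}$ intervals of length $2\beta$. So its measure is at most $4\beta^{1/2}$, for every $\beta>0$. A dyadic decomposition gives
\[
\int_0^2\frac{\beta\,dx}{(\beta+\mathfrak d)^2}\le\int_0^2\frac{dx}{\beta+\mathfrak d}\le C\beta^{-\frac12}.
\]
With $\beta=K/r$, the substitution $t'=rx$ shows that
\[
W=\int_0^{\min\{2,t/r\}}\frac{dx}{\beta+\mathfrak d(x)},\qquad r\pa_rW+tq=\int_0^{\min\{2,t/r\}}\frac{\beta\,dx}{(\beta+\mathfrak d(x))^2}\quad\text{a.e.}
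\]
This proves the first two bounds.

For the third, it remains to show that $\int_I(t/r)q\,dr\le C(|I|/K)^{1/2}$ for $t>0$ and intervals $I\subset[t/2,\infty)$. For $r\in I$, an integer $n$ minimizing $|t-r/n|$ satisfies $n\le r/t+1\le3r/t$. With $\varrho=\operatorname{dist}(r,t\mathbb Z)$, it follows that
\[
\frac trq\le\frac1{Kr/t+\varrho/3}\le\frac1{(Kr)^{1/2}}\Big(\frac t\varrho\Big)^{\frac12}.
\]
If $|I|\le t$, use $t/r\le2$ and $\int_I\varrho^{-1/2}dr\le C|I|^{1/2}$. Otherwise cut $I$ into intervals with lengths in $[t,2t]$. On each of them, $r$ varies by a factor of at most $5$ and $(t/\varrho)^{1/2}$ has bounded mean. The integral is then at most $C\int_I(Kr)^{-1/2}dr\le C(|I|/K)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-mult}]
Write $r=r(\xi)$ and $r'=r(\xi')$. Then $r\approx\br\xi$ and $|r-r'|\le|\xi''|$.

(a) The function $\inf_n|t-r/n|$ is $1$-Lipschitz in $r$. So $q(\xi)\le\br{\xi''}q(\xi')$ if $t\le2r'$. If $2r'<t\le2r$, then $\inf_n|t-r'/n|\ge t/2$, and hence $q(\xi)\les\br{\xi''}/\br t$. In this case we also have $1/\br t\les\br\xi^{1/2}\br t^{-3/2}\les\ell\br\xi^s$. Thus $m$ and $\ell\br\xi^s+q$ are temperate. The symbols $p$, $\Gamma$, $d$ and $\vt d\approx\min\{d,k^2/d\}$ are $\eta$-temperate, because $|\pa_\eta\tau|\le1$.

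On the support of $q$ we have $t\le2r$. This gives $m\les\br\xi$. It also gives $m\les1$ when $r\le N(t)$, because $t\le2N(t)$ forces $t\les1$.

The lower bound in \eqref{xip} is clear for $k=0$. For $k\ne0$, the inequality $|\eta|\le p+|k|t$ gives $\br\xi/p\les1+\br t/\br\tau$. This is $O(1)$ unless $t\ge2$ and $|\tau|\le t/2$. In that case $r=|\eta|\ge t/2$ and $q\ge(K+|\tau|)^{-1}$, as required.

(b) For $K$ large, Lemma \ref{lem-W} gives $2W\le\delta\br\xi^s$ and $2|W(\xi)-W(\xi')|\le\delta\br{\xi''}^s$. For $G_1$, use the subadditivity of $\br\xi^s$. For $G_2$, use \eqref{concave} and $s\lambda_0+\delta\le\lambda'$.

(c) We first show that
\begin{equation}\label{comM}
\br\xi|\log M(\xi)-\log M(\xi')|\les\br{\xi''}^C\big(m+\one_{k\ne l}\br tm\big).
\end{equation}
Since $m/\br\xi$ is temperate, it is enough to bound the $\eta$-derivative and the effect of a unit step in $k$. As a function of $\tau$, $\Gamma$ is even and satisfies $\Gamma\les\br\tau^{-1}$, $|\Gamma'|\les\br\tau^{-2}$ and $\int\Gamma\les1$. With $x=\eta/k$ we have $\log M=-\int_{-x}^{t-x}\Gamma$. Hence $|\pa_\eta\log M|\les p^{-1}+\br\xi^{-1}\les m/\br\xi$.

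A step from $k=0$ to $l=\pm1$ changes $\log M$ by $O(\br t/\br\eta)$. In a step from $k\ne0$ to $l$ with $|l|=|k|+1$, the number $x'=\eta/l$ lies between $x/2$ and $x$, and $|x-x'|\le|x|/|k|$. If $|x|\ge4\br t$, then $|\pa_x\log M|\les t/x^2$ between $x$ and $x'$. The change is then $O(t/\br\xi)$. If $|x|\le4\br t$, we use $|\int_\tau^{\tau'}\Gamma|\les|\tau-\tau'|/\br\tau$ at both endpoints of the integral. The change is $O(\br t/p+1/|k|)$, and here $1/|k|\les\br t/\br\xi$. With \eqref{xip}, this proves \eqref{comM}.

Now write $A_i(\xi)/A_i(\xi')=e^\theta p(\xi')/p(\xi)$. By (b), $e^\theta\les L^{(i)}(\xi'')$. Therefore
\[
\Big|\frac{A_i(\xi)}{A_i(\xi')}-1\Big|\les L^{(i)}(\xi'')\Big(\frac{|p(\xi)-p(\xi')|}{p(\xi)}+|\theta|\Big).
\]
For the first term use $|p(\xi)-p(\xi')|\le|\eta-\eta'|+\br t|k-l|$ and \eqref{xip}. For $\theta$ use \eqref{comM}, the mean value theorem, and the bound $r|\pa_rW|\les m+r^{1/2}$ from Lemma \ref{lem-W}.

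(d) Write $\chi=\chi_1+\chi_2$, where
\[
\chi_1=\frac18\varphi\Big(\frac{\alpha k}{\mu p^2}\Big),\qquad\varphi(x)=\frac x{1+x^2},\qquad|\chi_2|\les\frac1p\les\frac m{\br\xi}.
\]
Only $\chi_1$ needs an argument. We have $|\pa_\eta\chi_1|\les1/p$, and
\[
|\varphi(x)-\varphi(x')|\le\frac{|x-x'|}{\max\{1,|x|,|x'|\}} .
\]
Consider a unit step from $k\ne0$ to $l$. Replacing $p(\xi)$ by $p(\xi')$ costs $O(\br t/p)$. Replacing $k$ by $l$ in the numerator, with $p=p(\xi)$ fixed, costs $O(\min\{|k|^{-1},d^{-1}\})$. If $|\eta|\le2|k|\br t$, then $\br\xi/|k|\les\br t$. Otherwise $p\approx\br\xi$, and
\[
\br\xi\min\{1,d^{-1}\}\le\br\xi d^{-\frac14}\les T^{\frac34}\br\xi^{\frac12}.
\]
Summing the steps as in (c) proves \eqref{comchi}.

If $\br\xi\le10T\br t|k|$, then \eqref{xichi} follows from $|\chi_1|\les\vt d/|k|$. Otherwise $p\approx\br\xi$, and $|\chi_1|^2\les|k|/(\mu\br\xi^2)\les T^2/(\br t\br\xi)$. Thus $\br\xi|\chi_1|\les T\br\xi^{1/2}\br t^{-1/2}\les T\br t\ell\br\xi^s$.

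(e) Since $\vt^{1/2}d\approx\min\{d,|k|\}$,
\[
(D_\Om D_J)^{\frac12}\gtrsim\ell\br\xi^s+q+\Gamma+\min\{d,|k|\} .
\]
Separating $|\tau|\le T$ from $|\tau|\ge T$ gives $1\les T(\Gamma+\min\{d,1\})$. This bounds the constant term in \eqref{geo}. It also gives $|k\chi|\les\vt d+\vt\les T(\vt d+\Gamma)$. It remains to bound $|k|\br\xi^{-1}(\br\xi^s+m)$.

\emph{Case 1: $t\le T$.} Here $\br\xi^s+m\les T(\ell\br\xi^s+q)$.

\emph{Case 2: $t\ge T$, $|\eta|\le|k|t/2$.} The quantity is $O(|k|)$, and $d\gtrsim k^2/T$.

\emph{Case 3: $t\ge T$, $|\eta|\ge|k|t/2$.} First, $|k|m/\br\xi\les q+1/t\les q+\ell\br\xi^s$. Next,
\[
|k|\br\xi^{s-1}\les\min\{\br\xi^s/t,\ |k|t^{-2\sigma}\}.
\]
If $t^\sigma\le T$, the first entry is $O(T\ell\br\xi^s)$. Otherwise the second is at most $|k|T^{-2}\le T\mu|k|\le T\min\{d,|k|\}$.
\end{proof}

\section{Products and compositions in Gevrey spaces}
By concavity,
\begin{equation}\label{concave}
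\br\xi^s\le\br{\xi'}^s+s\br{\xi'}^{s-1}|\xi''|\le\br{\xi'}^s+s\br{\xi''}^s\qquad\text{if }|\xi''|\le|\xi'| .
\end{equation}
Since $s<1$, it follows that for fixed $\lambda>0$ and $n\ge0$,
\begin{equation}\label{alg}
\|\br\nabla^n(f_1f_2)\|_{\mathcal G^\lambda}\les\|\br\nabla^nf_1\|_{\mathcal G^\lambda}\|\br\nabla^nf_2\|_{\mathcal G^\lambda}.
\end{equation}
The next lemma is a version of the composition estimates in \cite{BM}.

\begin{lem}\label{lem-comp}
Let $\lambda>\bar\lambda>0$. Let $f(z,v)$ and the real function $a(v)$ belong to a Gevrey class of index $s'>s$, and assume that $\|a\|_{\mathcal G^\lambda}$ is small in terms of $s,\lambda,\bar\lambda$. Define $f_1$ either by $f_1(z,v+a(v))=f(z,v)$ or by $f_1(z,v)=f(z+a(v),v)$. Then $\|f_1\|_{\mathcal G^{\bar\lambda}}\le\|f\|_{\mathcal G^\lambda}$.
\end{lem}

\begin{proof}
Let $\lambda_\theta=\lambda-\theta(\lambda-\bar\lambda)$ for $\theta\in[0,1]$, and suppose that $\pa_\theta f_\theta+\mathbf a_\theta\cdot\nabla f_\theta=0$. We split the advection term as in \eqref{split}, with the weight $e^{\lambda_\theta\br\xi^s}$. By \eqref{concave} and the mean value theorem,
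\[
\frac12\frac d{d\theta}\|f_\theta\|^2_{\mathcal G^{\lambda_\theta}}\le\big(C\|\mathbf a_\theta\|_{\mathcal G^{\lambda_\theta}}-(\lambda-\bar\lambda)\big)\|\br\nabla^{\frac s2}f_\theta\|^2_{\mathcal G^{\lambda_\theta}} .
\]
So the norm does not increase while $\mathbf a_\theta$ is small. For the second map take $\mathbf a_\theta=(-a,0)$. For the first, define $f_\theta(z,v+\theta a(v))=f(z,v)$ and $a_\theta(v+\theta a(v))=a(v)$. Both are transported by $\mathbf a_\theta=(0,a_\theta)$. The inequality applied to $a_\theta$ shows, by continuity, that $a_\theta$ stays small. We then apply it to $f_\theta$.
\end{proof}

\end{document}
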